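\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\N}{\mathbb N}
\newcommand{\CC}{\mathcal C}
\newcommand{\hh}{\mathfrak h}
\newcommand{\one}{\mathbf 1}
\newcommand{\Tr}{\operatorname{Tr}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf Associates of the multiplicative formal group and the characters of $p$-adic vertex operator algebras}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove that for every prime $p$, the character map of the $p$-adic Heisenberg vertex operator algebra is surjective onto the Banach algebra of $p$-adic modular forms. This answers a question of Franc and Mason. Moreover, a form of $p$-adic weight $\chi$ is the character of a state of weight $\chi$. The proof expands vertex operators along the associate $x(1+t)$ of the multiplicative formal group, an integral counterpart of the associate $xe^{z}$ in Li's theory of $\phi$-coordinated modules. As applications, we determine all $p$-adic one-point functions of a class of holomorphic vertex operator algebras, including those of even unimodular lattices, and, for odd $p$, of the moonshine module.
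\end{abstract}

\section{Introduction}

Since Zhu's work \cite{zhu}, a basic problem about a vertex operator algebra has been to decide which modular forms occur among its one-point functions on the torus. For the rank one Heisenberg algebra, the normalized one-point functions are exactly the quasimodular forms (see \cite{dmn}, \cite{mt}). For the moonshine module, the answer was found by Dong and Mason \cite{dm}. In \cite{fm1}, Franc and Mason introduced $p$-adic vertex operator algebras, the first example being the completion $S$ of the Heisenberg algebra. They showed that the normalized character map extends to a continuous map
$$f:S\longrightarrow R,$$
where $R$ is the completion of the ring of level one modular forms for the supremum norm on $q$-expansions. They raised the problem of finding the image of $f$, and in particular of deciding whether $f$ is surjective (see \cite{fm1}, \cite{fm2}).

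Several families of forms are known to lie in the image. The $p$-adic Eisenstein series of weight two was obtained in \cite{fm1}. In \cite{fm2}, Franc and Mason obtained the $\Lambda$-adic Eisenstein family and, for $p=2$, all overconvergent forms of weight zero. Barake and Franc \cite{bf} gave further families, for Heisenberg and lattice algebras. To our knowledge, surjectivity has not been decided for any prime. The image is dense, so the question is whether classical forms of norm one have preimages of uniformly bounded norm. The obvious preimages are unbounded, because both the substitution $x\mapsto xe^{z}$ and Wick's formula introduce factorials.

The main goal of this paper is to settle this problem. We prove that $f$ is surjective for every prime $p$. We also construct an isometric action of $\Z_p^{\times}$ on $S$, which gives a meaning to $\gamma^{L[0]}$, and we prove that $f$ is surjective on every weight space (Theorem \ref{tmain}). We then deduce $p$-adic versions of the classical results on lattice algebras and on the moonshine module (Theorems \ref{thol} and \ref{tmoon}).

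We now describe the method. The idea of Li's paper \cite{li1} is that products of fields can be expanded along any associate $\phi$ of a formal group, by the substitution $x_1=\phi(x,z)$. The associate $xe^{z}$ of the additive group leads to Zhu's square bracket states, which have a weight but are not integral. The associate $x(1+t)$ of the multiplicative group is defined over $\Z$. Expanding along it identifies $S$ with the completed symmetric algebra of the continuous functions on $\Z_p$, where $\Z_p$ is the completion of the set of mode indices. This has two consequences. First, the automorphism group $\Z_p^{\times}$ of the multiplicative formal group acts on $S$. Second, a state can be supported on a small coset in $\Z_p$, and $f$ is multiplicative on states whose supports are disjoint up to sign. The main step is to show that, modulo $p$, the $p^{s}$-th power of each coefficient of the Tate curve is the character of a state supported on a single coset modulo $p^{s}$ and its negative. Writing exponents in base $p$, and using a different coset for each factor, we avoid all but a bounded part of the factorials.

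Several ingredients are classical. The trace formula in Section 2 is a form of the one in \cite{dmn} and \cite{mt}. The use of Eisenstein series as Artin--Schreier generators is due to Katz \cite{k1}. The identity in Lemma \ref{lkron} is a coefficientwise version of the Eisenstein--Kronecker product formula \cite{weil}; related quadratic relations occur in \cite{bg}. Vertex algebras attached to general formal groups were studied in \cite{li2}. We have not tried to optimize the norm bound, and we do not treat the moonshine module at $p=2$.

Section 2 describes $S$ and $f$ by means of the multiplicative associate. Section 3 introduces the action of $\Z_p^{\times}$. Section 4 contains the localization of $p$-th powers, and Section 5 the proof of surjectivity. Section 6 gives the applications.

\section{The multiplicative associate and the $p$-adic Heisenberg algebra}

In this section we identify states with polynomials in test functions on $\Z_p$, and we compute their characters.

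We fix a prime $p$, with valuation $v_p$. The unit ball of a normed space $W$ is denoted by $W^{\circ}$. Series in $q$ carry the supremum norm. We write $\CC$ for the Banach space of continuous functions $u(m)$ from $\Z_p$ to $\Q_p$. For a nonzero integer $m$ we set
$$y_m=\frac{q^{m}}{1-q^{m}}\in\Z[[q]],\qquad\text{so that}\quad y_{-m}=-1-y_m.$$

We first recall a notion from \cite{li1}.

\begin{de}
An {\em associate} of a one-dimensional commutative formal group $F(s,t)$ over a ring $K$ is a series $\phi(x,t)\in K((x))[[t]]$ such that $\phi(x,0)=x$ and $\phi(\phi(x,s),t)=\phi(x,F(s,t))$.
\end{de}

\begin{ex}
The series $\phi_{\rm a}(x,z)=xe^{z}$ is an associate of the additive group over $\Q$. The series $\phi_{\rm m}(x,t)=x(1+t)$ is an associate of the multiplicative group $s+t+st$ over $\Z$. They correspond under $1+t=e^{z}$. For $\gamma\in\Z_p^{\times}$, the rescaling $z\mapsto\gamma z$ becomes the automorphism $t\mapsto(1+t)^{\gamma}-1$, which is defined over $\Z_p$.
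\end{ex}

Let $M=\Q_p[h_{-1},h_{-2},\dots]$ be the Heisenberg vertex operator algebra, with $[h_m,h_n]=m\delta_{m+n,0}$. Following \cite{fm1}, let $S$ be the completion of $M$ for the norm in which the monomials are orthonormal. For a vector $v$ in a vertex operator algebra, let $o(v)$ be the constant term of $Y(x^{L_0}v,x)$. The {\em character} of $v\in M$ is
$$f(v)=\frac{\Tr_M\, o(v)q^{L_0}}{\Tr_M\, q^{L_0}}.$$
As $f(M^{\circ})\subset\Z_p[[q]]$, the map $f$ extends to $S$ by continuity.

For $u\in\CC$, set $a_u(x)=\sum_{m\in\Z}u(m)h_mx^{-m}$, and write $a(x)=a_1(x)$. Expansion along $\phi_{\rm m}$ gives
\begin{equation}\label{eexp}
(1+t)^{-1}a(\phi_{\rm m}(x,t))=\sum_{n\ge1}a_{b_n}(x)\,t^{n-1},\qquad b_n(m)=\binom{-m-1}{n-1}.
\end{equation}
By Mahler's theorem, the $b_n$ form an orthonormal basis of $\CC$. Hence there is a linear isometry $X:\CC\to S$ with $X(b_n)=h_{-n}$. It identifies $S$ with the completed symmetric algebra of $\CC$, and $M$ with the symmetric algebra of the space of polynomial functions. Products of elements of $S$ will always be taken in this commutative algebra.

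The coefficient $a_{b_n}(x)$ in (\ref{eexp}) equals $x^{n}Y(h_{-n},x)$. Thus for polynomials $u_1,\dots,u_k$ we have
\begin{equation}\label{efield}
Y\bigl(x^{L_0}X(u_1)\cdots X(u_k),x\bigr)=\;:\!a_{u_1}(x)\cdots a_{u_k}(x)\!:.
\end{equation}

\begin{de}
For a symmetric bilinear form $\beta$ on test functions, define
$$\partial_{\beta}\bigl(X(u_1)\cdots X(u_k)\bigr)=\sum_{i<j}\beta(u_i,u_j)\prod_{l\ne i,j}X(u_l).$$
Let $\varepsilon$ be the algebra homomorphism with $\varepsilon(X(u))=0$ for all $u$.
\end{de}

The operators $\partial_\beta$ commute with each other. The exponential $e^{\partial_\beta}$ is a sum over partial pairings of the factors, with no denominators. In particular, it preserves $S^{\circ}$ when $\beta$ takes $\CC^{\circ}\times\CC^{\circ}$ into $\Z_p$.

\begin{prop}\label{pwick}
We have $f=\varepsilon\circ e^{\partial_G}$, where
$$G(u,u')=\sum_{m\ge1}\bigl(u(m)u'(-m)+u(-m)u'(m)\bigr)\,m\,y_m.$$
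\end{prop}

\begin{proof}
The module $M$ is the tensor product of the spaces $\Q_p[h_{-m}]$, $m\ge1$. On the $m$-th factor, the normalized trace of $h_{-m}^{i}h_m^{j}q^{L_0}$ is $\delta_{ij}\,i!\,(my_m)^{i}$. This is the sum, over all pairings of the operators $h_{-m}$ with the operators $h_m$, of a factor $my_m$ for each pair. The assertion follows from (\ref{efield}) for polynomial test functions, and by continuity in general.
\end{proof}

\begin{rem}\label{rrank}
Let $M_{\hh}$ be the Heisenberg algebra of a nondegenerate quadratic space $\hh$. We have elements $X^{h}(u)$ for $h\in\hh$, defined as above. The same proof shows that the normalized trace $f_{\alpha}$ on the Fock module of momentum $\alpha$ is again a sum over partial pairings. A pair $X^{h}(u),X^{h'}(u')$ contributes $(h,h')G(u,u')$, and an unpaired factor $X^{h}(u)$ contributes $(h,\alpha)u(0)$.
\end{rem}

\section{An action of $\Z_p^{\times}$ on states and on modular forms}

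In this section we recall the facts on $p$-adic modular forms that we need, and we lift the diamond operators to $S$.

Let $R$ be the closure of $\Q_p[E_4,E_6]$ in $\Q_p\otimes\Z_p[[q]]$, and let $\bar R=R^{\circ}/pR^{\circ}\subset\F_p[[q]]$. Set $\kappa=1$ if $p$ is odd and $\kappa=2$ if $p=2$. Write
$$\Gamma_k=1+p^{k}\Z_p,\qquad\Gamma=\Gamma_{\kappa}.$$
The following results are due to Katz (\cite{k1}, \cite{k2}) and, for part (b), to Serre \cite{serre}.

\begin{thm}\label{tkatz}
{\rm (a)} For $\gamma\in\Z_p^{\times}$, the automorphism of $\Q_p[E_4,E_6]$ that multiplies forms of weight $k$ by $\gamma^{k}$ is an isometry. It therefore extends to an automorphism $[\gamma]$ of $R$.

{\rm (b)} The series $E_2$ lies in $R$, and $[\gamma]E_2=\gamma^{2}E_2$.

{\rm (c)} The ring $\bar R^{\Gamma}$ of invariants is generated by the reductions of $E_4$, $E_6$ and $\Delta$.
\end{thm}

\begin{rem}
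We recall why (c) also holds for $p=2,3$. Katz realizes elements of $\bar R$ as functions of a generalized elliptic curve together with an isomorphism of its formal group with the multiplicative one. Since $[-1]$ acts trivially, a $\Gamma$-invariant function is invariant under $1+p\Z_p$. It then depends only on the curve and the induced differential, for which the Hasse invariant equals $1$. So it is a sum of modular forms over $\F_p$. By \cite{del}, these are polynomials in $E_4,E_6$ for $p\ge5$, and polynomials in $\Delta$ and the Hasse invariant for $p=2,3$.
\end{rem}

Define a form $\beta$ on polynomial test functions by the generating series
\begin{equation}\label{ebeta}
\beta(e^{mz_1},e^{mz_2})=\frac{e^{z}}{(1-e^{z})^{2}}-\frac1{z^{2}}=\sum_{n\ge0}\zeta(-n-1)\frac{z^{n}}{n!},\qquad z=z_1-z_2.
\end{equation}
Then $(G+\beta)(m^{i},m^{j})$ vanishes for odd $i+j$, and is a multiple of $E_{i+j+2}$ for even $i+j$. In particular $f(S)\subset R$. For $\gamma\in\Z_p^{\times}$, let $\gamma_*$ be the algebra automorphism of $S$ induced by $(\gamma_*u)(m)=\gamma u(\gamma m)$.

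\begin{de}
On $M$, set $[\gamma]=e^{\partial_\beta}\,\gamma_*\,e^{-\partial_\beta}$.
\end{de}

\begin{rem}\label{rbracket}
We have $a(x_1)a(x_2)=\,:\!a(x_1)a(x_2)\!:+\,x_1x_2/(x_1-x_2)^{2}$. After the substitution $x_i=\phi_{\rm a}(x,z_i)$, the regular part of the last term is (\ref{ebeta}). By Wick's theorem, the iterated products of $a(x)$ defined by $\phi_{\rm a}$ in \cite{li1} are therefore the fields (\ref{efield}) of the states
$$e^{\partial_\beta}\prod_iX\Bigl(\frac{(-m)^{n_i-1}}{(n_i-1)!}\Bigr).$$
These are Zhu's states $h[-n_1]\cdots h[-n_k]\one$ (cf. \cite{li2}). Hence $[\gamma]=\gamma^{L[0]}$ on $M$.
\end{rem}

The form $\beta$ is unbounded, but its variation under $\gamma$ can be written in the multiplicative coordinate $T=1+t$, where it is integral. Let $\mathcal B_\gamma$ be the $\Z_p$-valued measure on $\Z_p$ with
$$\int T^{m}\,d\mathcal B_\gamma(m)=\frac{\gamma}{1-T^{\gamma}}-\frac1{1-T}\in\Z_p[[T-1]].$$
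This is Mazur's regularized Bernoulli measure. Set $\mu_\gamma=m\,\mathcal B_\gamma$.

\begin{prop}\label{paction}
We have $[\gamma]=\gamma_*e^{\partial_{c_\gamma}}$, where
$$c_\gamma(u,u')=\int u(m)u'(-m)\,d\mu_\gamma(m).$$
The operators $[\gamma]$ extend to a continuous isometric action of $\Z_p^{\times}$ on $S$, and $f\circ[\gamma]=[\gamma]\circ f$.
\end{prop}

\begin{proof}
By definition $[\gamma]=\gamma_*e^{\partial_c}$, with $c(u,u')=\beta(\gamma_*u,\gamma_*u')-\beta(u,u')$. The terms $1/z^{2}$ from (\ref{ebeta}) cancel in $c$. With $T=e^{z}$, the generating series of $c$ is
$$\frac{\gamma^{2}T^{\gamma}}{(1-T^{\gamma})^{2}}-\frac{T}{(1-T)^{2}}=T\frac{d}{dT}\int T^{m}\,d\mathcal B_\gamma.$$
Thus $c=c_\gamma$. This form is integral, so $[\gamma]$ and its inverse $[\gamma^{-1}]$ preserve $M^{\circ}$. The action is continuous on each vector of $M$, and hence on $S$.

Let $v=\prod_iX(m^{n_i-1})$ and $n=\sum_i n_i$. Then $[\gamma]$ multiplies $e^{\partial_\beta}v$ by $\gamma^{n}$, and $f(e^{\partial_\beta}v)=\varepsilon e^{\partial_{G+\beta}}v$ is quasimodular of weight $n$. The vectors $e^{\partial_\beta}v$ span $M$, so equivariance follows from Theorem \ref{tkatz}.
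\end{proof}

\begin{lem}\label{lmazur}
Let $k\ge\kappa$, $A=a+p^{k}\Z_p$ and $\gamma=1+p^{k}j$ with $j\in\Z_p$. Then $\mu_\gamma(A)\equiv-a^{2}j\pmod p$.
\end{lem}

\begin{proof}
We have
$$\frac{\gamma}{1-T^{\gamma}}-\frac1{1-T}=\sum_{a=0}^{p^{k}-1}\Bigl(\frac{\gamma T^{\gamma a}}{1-T^{\gamma p^{k}}}-\frac{T^{a}}{1-T^{p^{k}}}\Bigr).$$
The $a$-th summand lies in $T^{a}\Z_p[[T^{p^{k}}-1]]$, so it is the transform of the restriction of $\mathcal B_\gamma$ to $a+p^{k}\Z_p$. Its value at $T=1$ is $(\gamma-1)(\frac12-a/p^{k})$, which is congruent to $-aj$. Finally, $m\equiv a\pmod p$ on $A$.
\end{proof}

\section{Localization of $p$-th powers on small cosets}

In this section we show that modular forms modulo $p$ are polynomials in partial Eisenstein series, with exponents whose factorials have bounded valuation.

Fix a union $\Omega$ of cosets of $\Gamma$, containing $\Gamma$, such that $\Z_p^{\times}$ is the disjoint union of $\Omega$ and $-\Omega$. For $k\ge\kappa$, let $\Omega_k$ be the set of cosets $a+p^{k}\Z_p$ contained in $\Omega$. For $A\in\Omega_k$, with indicator function $1_A$, set
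$$x_A=X(1_A),\qquad\bar x_A=X(1_{-A}),\qquad g_A=G(1_A,1_{-A})=\sum_{m\in A\cap\Z}|m|\,y_{|m|}\in R^{\circ}.$$
Each of these is the sum of the corresponding elements over the cosets in $\Omega_{k+1}$ that lie in $A$. We use multi-indices $\alpha\in\N^{\Omega_k}$, with $\alpha!=\prod_A\alpha_A!$. The only nonzero pairings among the $x_A,\bar x_A$ are those of $x_A$ with $\bar x_A$. So Propositions \ref{pwick} and \ref{paction} give
\begin{equation}\label{emonomial}
f(x^{\alpha}\bar x^{\alpha'})=\delta_{\alpha\alpha'}\,\alpha!\,g^{\alpha},\qquad[\gamma]g_A=\gamma^{2}g_{\gamma^{-1}A}+\mu_\gamma(A)\quad(\gamma\in\Gamma).
\end{equation}

Set $\nu_m=y_m$ for $m>0$, and $\nu_m=y_m+1=-y_{-m}$ for $m<0$. For $A=a+p^{k}\Z_p$ in $\Omega_k$ we have
\begin{equation}\label{enu}
g_A=\sum_{m\in A\cap\Z}m\,\nu_m\equiv a\sum_{m\in A\cap\Z}\nu_m\pmod p.
\end{equation}

\begin{lem}\label{lkron}
Let $0<a<\ell$ and $k\ge1$ be integers, and put $d=k\ell$. With $m$ running through $a+\ell\Z$,
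$$k\,y_d=-\sum_m\nu_m\nu_{m-d}-\sum_{m>d}\nu_m+\sum_{m<-d}\nu_m.$$
\end{lem}

\begin{proof}
Write $m'=m-d$. From $y_{m'}y_d=y_m(1+y_{m'}+y_d)$ we obtain
$$\nu_m\nu_{m'}=y_d(y_{m'}-y_m)+\begin{cases}-\nu_m&\text{if }m'>0,\\ 0&\text{if }m'<0<m,\\ \nu_{m'}&\text{if }m<0.\end{cases}$$
In the $q$-adic topology, $y_m$ tends to $0$ as $m\to+\infty$ and to $-1$ as $m\to-\infty$. Hence the sum of the differences $y_{m'}-y_m$ telescopes to $-k$. Summing over $m$ gives the identity.
\end{proof}

The Tate curve $y^{2}+xy=x^{3}+a_4x+a_6$ has coefficients of the form $\sum_{k\ge1}k\,\psi(k)\,y_k$, with
$$\psi(k)=-5k^{2}\quad\text{for }a_4,\qquad\psi(k)=-\frac{5k^{2}+7k^{4}}{12}\quad\text{for }a_6.$$
Both polynomials are even and integer valued, and they vanish at $0$. The forms $E_4,E_6,\Delta$ are polynomials in $a_4,a_6$ with integer coefficients (see \cite{del}). Thus Theorem \ref{tkatz}(c) gives
\begin{equation}\label{einv}
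\bar R^{\Gamma}\subset\F_p[a_4,a_6].
\end{equation}

\begin{lem}\label{llocal}
Let $e$ be $a_4$ or $a_6$. The following hold modulo $p$.

{\rm (a)} The series $e$ is a linear combination of the $g_B$ with $B\in\Omega_3$.

{\rm (b)} For any $s\ge\kappa$ and any $A\in\Omega_s$, the series $e^{p^{s}}$ is a linear combination of the $g_B$ and the $g_Bg_{B'}$, where $B\ne B'$ run through the cosets in $\Omega_{s+3}$ contained in $A$.
\end{lem}

\begin{proof}
Let $\Psi$ be the polynomial with $\Psi(n)-\Psi(n-1)=\psi(n)$ and $\Psi(0)=0$. Both $\psi$ and $\Psi$ are integer valued, of degree at most $5<p^{3}$. By Lucas' theorem, their reductions modulo $p$ have period $p^{3}$. Part (a) follows, because $\psi$ is even and the terms with $p\mid k$ vanish modulo $p$.

For (b), write $A\cap\Z=a+p^{s}\Z$ with $0<a<p^{s}$. We have
$$e^{p^{s}}\equiv e(q^{p^{s}})=\sum_{k\ge1}\psi(k)\,k\,y_{kp^{s}}.$$
Apply Lemma \ref{lkron} with $\ell=p^{s}$ to each term. For $n<0$ we have $\Psi(n)=-\sum_{k=1}^{-n-1}\psi(k)$, as $\psi$ is even and $\psi(0)=0$. Therefore
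$$e(q^{p^{s}})=-\sum_{m>m'}\psi\Bigl(\frac{m-m'}{p^{s}}\Bigr)\nu_m\nu_{m'}-\sum_m\Psi\Bigl(\frac{m-a}{p^{s}}\Bigr)\nu_m,$$
with $m,m'\in A\cap\Z$. Modulo $p$, the coefficients depend only on the classes of $m$ and $m'$ modulo $p^{s+3}$. The coefficient of $\nu_m\nu_{m'}$ is symmetric in these two classes, and it vanishes when they coincide. Each unordered pair $\{m,m'\}$ occurs once. Now use (\ref{enu}).
\end{proof}

For $s\ge5$, the shell $\{m\in\Z_p: v_p(m-1)=s-3\}$ lies in $\Omega$. It consists of $(p-1)p^{2}\ge2p-1$ cosets modulo $p^{s}$, and different shells are disjoint. Choose one of these cosets and call it $A_s$. For $\kappa\le s\le4$, choose any $A_s\in\Omega_s$. Set
$$N=2p^{5}+4p,\qquad\Theta_r=\prod_{s=\kappa}^{r-1}g_{A_s}^{\,p-1}.$$
We come to the main result of this section.

\begin{prop}\label{pbounded}
Let $F\in\F_p[a_4,a_6]$. For all large $r$, the series $F\Theta_r$ is an $\F_p$-linear combination of monomials $g^{\alpha}$ with $\alpha\in\N^{\Omega_{r-1}}$ and $v_p(\alpha!)\le N$.
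\end{prop}

\begin{proof}
We may assume that $F=a_4^{i}a_6^{j}$. Write $i=\sum i_sp^{s}$ and $j=\sum j_sp^{s}$ in base $p$. Take $r\ge5$ such that $r-1\ge s+3$ whenever $i_s+j_s\ne0$. Then $F\Theta_r=P_0P_1$, where $P_0$ collects the factors $(a_4^{i_s}a_6^{j_s})^{p^{s}}$ and $g_{A_s}^{p-1}$ with $s\le4$, and $P_1$ collects those with $s\ge5$.

By Lemma \ref{llocal}(a), $P_0$ is a polynomial of degree at most $2(p^{5}-1)+4(p-1)\le N$ in the $g_B$, $B\in\Omega_{r-1}$.

For each $s\ge5$, the product $P_1$ contains $i_s+j_s\le2p-2$ factors equal to $a_4^{p^{s}}$ or $a_6^{p^{s}}$. Assign to them distinct cosets modulo $p^{s}$ in the $s$-th shell, all different from $A_s$, and rewrite each factor on its coset by Lemma \ref{llocal}(b). Then subdivide all cosets into elements of $\Omega_{r-1}$. Each of these factors remains squarefree in the $g_B$, and each $g_{A_s}^{p-1}$ has degree $p-1$. Different factors involve disjoint sets of variables. Hence $P_1$ is a polynomial in which every exponent is at most $p-1$.

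If $0\le n\le p-1$ and $n'\ge1$, then $v_p((n+n')!)\le(n+n'-1)/(p-1)\le n'$. The bound $v_p((n+n')!)\le n'$ also holds for $n'=0$. So each monomial of $P_0P_1$ satisfies $v_p(\alpha!)\le\deg P_0\le N$.
\end{proof}

\section{Surjectivity of the character map}

In this section we prove the main theorem. We construct a bounded $\Gamma$-stable lattice in $S$ and study its reduction modulo $p$.

For $k\ge\kappa$, let $D_k\subset S^{\circ}$ be the $\Z_p$-span of the monomials $x^{\alpha}\bar x^{\alpha'}$ with $\alpha,\alpha'\in\N^{\Omega_k}$ and $|\alpha|=|\alpha'|$. These monomials are orthonormal, and we call $|\alpha|$ the degree. Let $S_\Omega$ be the closed $\Q_p$-span of all the $D_k$. Take indeterminates $Y_A$ for $A\in\Omega_k$, and define
$$\pi:\Q_p\otimes D_k\to\Q_p[Y_A:A\in\Omega_k],\qquad\pi(x^{\alpha}\bar x^{\alpha'})=\delta_{\alpha\alpha'}\,\alpha!\,Y^{\alpha}.$$
Thus $\pi$ is the sum over complete pairings, a pair $x_A,\bar x_A$ contributing $Y_A$. It is compatible with subdivision of cosets, if $Y_A$ is identified with the sum of the $Y_B$, $B\subset A$. By (\ref{emonomial}), $f(v)$ is the value of $\pi(v)$ at $Y_A=g_A$.

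\begin{de}
Set
$$L_k=\{v\in p^{-N}D_k:\ \pi(v)\text{ has coefficients in }\Z_p\}.$$
Let $L=\bigcup_kL_k$ and $\bar L=L/pL$.
\end{de}

We have $L_k\subset L_{k+1}$, $L\subset p^{-N}S^{\circ}$ and $f(L)\subset R^{\circ}$. A basis of $L_k$ is given by the vectors
\begin{equation}\label{ebasis}
p^{-\min(N,\,v_p(\alpha!))}x^{\alpha}\bar x^{\alpha},\qquad p^{-N}x^{\alpha}\bar x^{\alpha'}\quad(\alpha\ne\alpha',\ |\alpha|=|\alpha'|).
\end{equation}

\begin{lem}\label{lstable}
The group $\Gamma$ preserves $L_k$, and $\Gamma_{k+1}$ acts trivially on $L_k/pL_k$.
\end{lem}

\begin{proof}
By Proposition \ref{paction}, for $\gamma\in\Gamma$ the operator $[\gamma]$ preserves $D_k$. It contracts pairs $x_A,\bar x_A$ to $\mu_\gamma(A)$, and it replaces the remaining factors $x_A,\bar x_A$ by $\gamma x_{\gamma^{-1}A},\gamma\bar x_{\gamma^{-1}A}$. So $\pi$ intertwines $[\gamma]$ with the automorphism $Y_A\mapsto\gamma^{2}Y_{\gamma^{-1}A}+\mu_\gamma(A)$ of $\Z_p[Y_A]$. This proves the first assertion.

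For $\gamma\in\Gamma_{k+1}$, Lemma \ref{lmazur} shows that both maps are congruent to the identity modulo $p$. Hence for $v\in L_k$, the vector $p^{-1}([\gamma]v-v)$ satisfies both conditions defining $L_k$.
\end{proof}

Fix a topological generator $\gamma_0$ of $\Gamma$, and put $\tau=[\gamma_0]-1$. Every element of $\bar L$ or $\bar R$ is fixed by an open subgroup of $\Gamma$. So $\tau$ is locally nilpotent on both spaces.

\begin{lem}\label{ldiv}
We have $\tau\bar L=\bar L$.
\end{lem}

\begin{proof}
We use induction on the degree. For $A=a+p^{\kappa}\Z_p$ in $\Omega_\kappa$ and $\gamma=1+p^{\kappa}$, Lemma \ref{lmazur} gives
$$([\gamma]-1)(x_A\bar x_A)\equiv-a^{2}\,\one\pmod{pL}.$$
On this vector, $[\gamma]$ acts modulo $p$ as a power of $[\gamma_0]$. Hence $\one\in\tau\bar L$, which settles degree zero.

Let $v\in L_k$ be homogeneous of degree $n\ge1$, and choose $k'$ with $p^{k'-k}>n$. Modulo $p$ and terms of lower degree, $\Gamma$ acts on the degree $n$ part of $L_{k'}$ by permuting the basis (\ref{ebasis}). The coefficients of $v$ in this basis are constant on $\Gamma_k$-orbits.

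The group $\Gamma_k/\Gamma_{k'}$ acts freely on $\Omega_{k'}$. So the stabilizer of $(\alpha,\alpha')$ acts freely on the support of $\alpha$, and it has order at most $n$. Every $\Gamma_k$-orbit of basis vectors therefore has size divisible by $p$. It follows that the coefficients of $v$ sum to zero modulo $p$ on each $\Gamma$-orbit. Thus $v$ lies in the image of $\tau$ modulo $p$ and terms of lower degree, and the induction is complete.
\end{proof}

\begin{prop}\label{pinv}
The map $f$ sends $\bar L^{\Gamma}$ onto $\bar R^{\Gamma}$.
\end{prop}

\begin{proof}
Let $F\in\bar R^{\Gamma}$. If $v_p(\alpha!)\le N$, then $x^{\alpha}\bar x^{\alpha}/\alpha!$ lies in $L$ and has character $g^{\alpha}$. By (\ref{einv}) and Proposition \ref{pbounded}, there are $r$ and $v\in L_{r-1}$ with $f(v)\equiv F\Theta_r$. By Lemma \ref{lstable},
$$w=\sum_{\gamma\in\Gamma/\Gamma_r}[\gamma]v$$
is a well-defined element of $\bar L^{\Gamma}$. Its character is $F\sum_{\gamma}[\gamma]\Theta_r$.

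By (\ref{emonomial}) and Lemma \ref{lmazur}, the group $\Gamma_s$ fixes $\Theta_s$ modulo $p$, and $\Gamma_s/\Gamma_{s+1}$ translates $g_{A_s}$ by all the elements of $\F_p$. Since $\sum_{c\in\F_p}(g+c)^{p-1}=-1$, we get
$$\sum_{\gamma\in\Gamma_s/\Gamma_{s+1}}[\gamma]\Theta_{s+1}\equiv-\Theta_s.$$
Applying this for $s=r-1,\dots,\kappa$ gives $f(w)=\pm F$.
\end{proof}

\begin{rem}\label{rsocle}
We shall use the following fact twice. Let $\tau$ be locally nilpotent on a vector space $W$, and let $W'$ be a subspace with $\tau W'=W'$ and $\ker\tau\subset W'$. Then $W'=W$. Indeed, if $\tau w\in W'$, then $\tau w=\tau w'$ with $w'\in W'$, so $w\in w'+\ker\tau\subset W'$. Now use induction on the order of nilpotence.
\end{rem}

For a continuous character $\chi:\Z_p^{\times}\to\Z_p^{\times}$, let $S(\chi)$ and $R(\chi)$ be the subspaces on which each $[\gamma]$ acts as $\chi(\gamma)$. Every $p$-adic modular form of weight $\chi$ in the sense of Serre lies in $R(\chi)$. We can now prove the main theorem.

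\begin{thm}\label{tmain}
Let $p$ be any prime.

{\rm (a)} The character map $f:S\to R$ is surjective. More precisely, each $F\in R$ equals $f(v)$ for some $v\in S_\Omega$ with $\|v\|\le p^{N}\|F\|$.

{\rm (b)} For every $\chi$, we have $f(S(\chi))=R(\chi)$.
\end{thm}

\begin{proof}
(a) By Lemma \ref{ldiv}, Proposition \ref{pinv} and Remark \ref{rsocle}, we have $f(\bar L)=\bar R$. Given $F\in R^{\circ}$, successive approximation produces $v_i\in L$ with $F=\sum_{i\ge0}p^{i}f(v_i)$. As $L\subset p^{-N}S^{\circ}$, the series $\sum p^{i}v_i$ converges in $S_\Omega$ to a vector of norm at most $p^{N}$. The general case follows by scaling.

(b) Put $\tau_\chi=[\gamma_0]-\chi(\gamma_0)$. This operator is congruent to $\tau$ modulo $p$, so it is surjective on $\bar L$. Let $v\in L$ have invariant image in $\bar L$. We can then choose $v_1,v_2,\dots$ in $L$ successively, so that $w=v+\sum_{i\ge1}p^{i}v_i$ satisfies $\tau_\chi w=0$. Moreover $\|w\|\le p^{N}$ and $f(w)\equiv f(v)\pmod p$.

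Now let $F\in R^{\circ}$ satisfy $\tau_\chi F=0$. Its reduction lies in $\bar R^{\Gamma}$. By Proposition \ref{pinv} and the preceding paragraph, $F\equiv f(w)$ for some $w$ with $\tau_\chi w=0$ and $\|w\|\le p^{N}$. The series $(F-f(w))/p$ is again in $R^{\circ}$ and is killed by $\tau_\chi$. Iterating, we find a preimage of $F$ on which $\Gamma$ acts by $\chi$.

Finally, $\Z_p^{\times}$ is the product of $\Gamma$ and a finite group. If $F\in R(\chi)$, projecting this preimage to the $\chi$-eigenspace of the finite group gives a preimage in $S(\chi)$.
\end{proof}

\section{Holomorphic vertex operator algebras and the moonshine module}

In this section we apply Theorem \ref{tmain} to vertex operator algebras that contain a Heisenberg subalgebra or its even part.

Let $V$ be a vertex operator algebra over $\Q_p$, of central charge $c$. We assume that $V$ is {\em holomorphic}: after extension of scalars along an embedding $\Q_p\to\C$, it is simple, of CFT type, rational and $C_2$-cofinite, with a single irreducible module. Let $V^{\circ}$ be a graded $\Z_p$-lattice that contains $\one$ and is closed under all products, and let $\widehat V$ be the corresponding completion. Set
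$$Z(v)=\Tr_V\,o(v)q^{L_0-c/24}.$$
By Zhu's theorem \cite{zhu}, if $v$ has $L[0]$-weight $k$, then $\eta^{c}Z(v)$ is a level one modular form of weight $k+c/2$. Traces of vectors in $V^{\circ}$ are integral. Hence $\eta^{c}Z$ extends to a continuous map $\widehat V\to R$.

Suppose that $h,h'$ lie in a quadratic space $\hh$ and that $(h,h')=1$. The substitution
$$x_A\mapsto X^{h}(1_A),\qquad\bar x_A\mapsto X^{h'}(1_{-A})$$
defines a bounded map $\iota$ from $S_\Omega$ to the completion of $M_\hh$, taken with respect to any lattice in $\hh$ containing $h$ and $h'$. Test functions supported on $\Z_p^{\times}$ vanish at $0$. They also pair trivially under $G$ with those supported on $p\Z_p$. So Remark \ref{rrank} gives
\begin{equation}\label{efactor}
f_\alpha(\iota(v)\,b)=f(v)\,f_\alpha(b)\qquad(v\in S_\Omega)
\end{equation}
whenever $b$ is a polynomial in elements $X^{h''}(1_{p\Z_p})$ with $h''\in\hh$.

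\begin{thm}\label{thol}
Assume that the weight one part of $V^{\circ}$ contains vectors $h,h'$ with $(h,h')=1$, which span a nondegenerate abelian subalgebra $\hh$ of $V_1$ acting semisimply on $V$. Then $Z(\widehat V)=\eta^{-c}R$.
\end{thm}

\begin{proof}
Let $U$ be the commutant of $M_\hh$ in $V$. Vectors of nonzero $\hh$-weight have zero trace, and the $\hh$-weight zero subspace of $V$ is $M_\hh\otimes U$. For $w\in U$ and a polynomial $Q$ on $\hh$, put
$$t(Q,w)=\eta^{c}\,\Tr_V\,Q(\alpha)\,o(w)q^{L_0-c/24},$$
where $Q(\alpha)$ acts by a scalar on each $\hh$-weight space. Extend this $R$-linearly in $Q$. Since $V$ is a sum of Fock modules tensored with $U$-modules, we have
$$\eta^{c}Z(b\otimes w)=t(f_\alpha(b),w).$$
Here $f_\alpha(b)$ is regarded as a polynomial in $\alpha$ with coefficients in $R$.

Let $J$ be the ideal of $R$ generated by the series $\eta^{c}Z(b\otimes w)$, where $w\in U$ and $b$ is a monomial in elements $X^{h''}(1_{p\Z_p})$. The creation operators of $h$ and $h'$ preserve $V^{\circ}$. Hence (\ref{efactor}) and Theorem \ref{tmain}(a) show that $J\subset\eta^{c}Z(\widehat V)$.

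For such a monomial $b$, the polynomial $f_\alpha(b)$ is the corresponding monomial in $\alpha$ plus terms of lower degree. By induction on the degree, $J$ contains every $t(Q,w)$. So $J$ contains $\eta^{c}Z(v)$ for all $v\in V$.

The modular forms $\eta^{c}Z(v)$, with $v$ homogeneous for $L[0]$, have no common zero. At the cusp, $\eta^{c}Z(\one)=1$. In the upper half plane, Zhu's recursion \cite{zhu} expresses the derivative of each one-point function as a combination of one-point functions with holomorphic coefficients. A common zero would therefore force $Z(\one)=0$ identically.

By the Nullstellensatz, these forms generate an ideal of $\Q_p[E_4,E_6]$ that contains all forms of large weight. In particular it contains a power of $E_{p-1}$ if $p\ge5$, and a power of $E_4$ if $p\le3$. That power is congruent to $1$ modulo $p$, so it is a unit in $R$. Thus $J=R$.
\end{proof}

\begin{ex}
Theorem \ref{thol} applies, for every prime $p$, to the standard integral form of the vertex operator algebra of a nonzero positive definite even unimodular lattice. One takes a primitive lattice vector $h$ and a lattice vector $h'$ with $(h,h')=1$.
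\end{ex}

The moonshine module has no vectors of weight one, and the answer for it involves the cusps. We first need a lemma.

\begin{lem}\label{lcusp}
Let $p$ be odd and $F\in R$. If $[\gamma]F$ has zero constant term for all $\gamma\in\Z_p^{\times}$, then $F\in\Delta R$.
\end{lem}

\begin{proof}
Let $W\subset\bar R$ be the subspace defined by the same condition modulo $p$. It contains $\Delta\bar R$. Since $\bar R=f(\bar L)$, Lemma \ref{ldiv} gives $\tau\bar R=\bar R$, and so $\tau(\Delta\bar R)=\Delta\bar R$.

Split an element of $W^{\Gamma}$ into eigenvectors for the roots of unity in $\Z_p^{\times}$. By Theorem \ref{tkatz}(c), each component is the reduction of a modular form of a single weight, and its constant term is zero. Hence it is divisible by $\Delta$. By Remark \ref{rsocle}, $W=\Delta\bar R$. The assertion follows by scaling and successive approximation.
\end{proof}

Let $\Lambda$ be the Leech lattice and $\hh=\Lambda\otimes\Q_p$. Recall from \cite{flm} that $V^{\natural}=V_\Lambda^{+}\oplus(V_\Lambda^{T})^{+}$. Let $p$ be odd. We complete $V^{\natural}$ with respect to a lattice $V^{\circ}$ as above that contains all monomials of even degree in the $h_{-n}$, $h\in\Lambda$. The $\Z[\frac12]$-form of Borcherds and Ryba \cite{br} gives such a lattice. Extend $[\gamma]$ to $\Delta^{-1}R$ by $[\gamma]\Delta^{-1}=\gamma^{-12}\Delta^{-1}$.

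\begin{thm}\label{tmoon}
For odd $p$, the image $Z(\widehat V^{\natural})$ consists exactly of those $F\in\Delta^{-1}R$ such that $[\gamma]F$ has zero constant term for every $\gamma\in\Z_p^{\times}$.
\end{thm}

\begin{proof}
The stated condition is closed. It holds for $Z(v)$ when $v$ is homogeneous for $L[0]$, because $V_1^{\natural}=0$. So it holds on the whole image.

We next show that the image contains $\Delta R$. For a harmonic polynomial $P$ of positive degree $d$, the theta series $\theta_{\Lambda,P}$ is a modular form of weight $12+d$ divisible by $\Delta^{2}$. Hence it vanishes for $d<12$, and the $196560$ minimal vectors form a spherical $11$-design. They do not form a $12$-design, since a $12$-design in dimension $24$ has at least $\binom{29}{23}+\binom{28}{23}=573300$ points \cite{dgs}. So $P\mapsto\theta_{\Lambda,P}/\Delta^{2}$ is a nonzero linear functional on the harmonic polynomials of degree $12$.

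Over an algebraic closure, these polynomials are spanned by the powers $(\xi,\cdot)^{12}$ with $\xi$ isotropic. Each such $\xi$ is orthogonal to some non-isotropic vector. The vectors of $\Lambda\otimes\Z_p$ of unit norm are Zariski dense, as $p$ is odd. We can therefore choose $h\in\Lambda\otimes\Z_p$ with $(h,h)\in\Z_p^{\times}$, and a harmonic polynomial $P$ of degree $12$ on $h^{\perp}$, such that
$$\theta_{\Lambda,P}=\lambda\Delta^{2},\qquad\lambda\ne0.$$
Define $\iota$ using $h$ and $h'=h/(h,h)$. Let $v_P\in M_{h^{\perp}}$ be the state obtained by evaluating $P$ on the generators of weight one. For $v\in S_\Omega$, the state $v_P\,\iota(v)$ is even, so it lies in $\widehat V^{\natural}$.

On the even part of $M_\hh$, the functional $Z-\frac12Z_{V_\Lambda}$ is a combination of traces on $M_\hh$ and on its twisted Fock module, with or without the parity operator inserted. It is therefore invariant under the orthogonal group of $\hh$. The orthogonal group of $h^{\perp}$ fixes $\iota(v)$, while $v_P$ lies in a nontrivial irreducible representation. So this functional vanishes on $v_P\,\iota(v)$. In Remark \ref{rrank}, the pairings inside $v_P$ contribute nothing, because $P$ is harmonic. We obtain
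$$Z(v_P\,\iota(v))=\tfrac12\,\Delta^{-1}\theta_{\Lambda,P}\,f(v)=\tfrac12\,\lambda\,\Delta\,f(v).$$
By Theorem \ref{tmain}(a), the image contains $\Delta R$.

Now let $F$ satisfy the stated condition. Choose $H\in R$ with constant term $1$ and $[\gamma]H=\gamma^{-12}H$. For instance, take a quotient $E'/E$ of modular forms with constant term $1$, where $E\equiv1\pmod p$ has weight at least $16$ and the weight of $E'$ is smaller by $12$. By Theorem \ref{tmain}(a), there is $v\in S_\Omega$ with $f(v)=\Delta FH$. The constant term of $[\gamma]f(v)$ is then the coefficient of $q^{-1}$ in $[\gamma]F$.

It is also the coefficient of $q^{-1}$ in $[\gamma]Z(\iota(v))$. Indeed, let $b$ be an even state of the Heisenberg algebra generated by $h$. By Remark \ref{rbracket} and Zhu's theorem, the constant term of $[\gamma]f_0(b)$ and the coefficient of $q^{-1}$ in $[\gamma]Z(b)$ both equal the vacuum matrix element of $o(\gamma^{L[0]}b)$. This equality passes to $b=\iota(v)$ by continuity, and $f_0(\iota(v))=f(v)$.

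Thus $F'=F-Z(\iota(v))$ has zero polar and constant terms, and so do all the $[\gamma]F'$. Lemma \ref{lcusp}, applied first to $\Delta F'$ and then to $F'$, gives $F'\in\Delta R$. Hence $F'$ lies in the image, and so does $F$.
\end{proof}

\end{document}
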